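\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
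\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\tr}{tr}

\title{Coprime symmetries and the Glauberman correspondence for modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the Frobenius--Schur indicators of Ng--Schauenburg, we extend the Glauberman correspondence for cyclic groups to arbitrary modular categories: for a gauged symmetry of order prime to the dimension, the invariant simple objects are in canonical bijection with the simple twisted objects, and the crossed $S$-matrix satisfies the modular relations. For symmetries of odd prime order with good reduction, we also construct a fusion category, or a semisimple Hopf algebra, which plays the role of the fixed-point subgroup.
\end{abstract}

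\maketitle

\section{Introduction}

Let $\cB$ be a modular category over $\C$, and let $A=\langle\sigma\rangle$ be a cyclic group of order $m$ acting on $\cB$. We fix a \emph{gauging} of the action, that is, a modular category $\cD\supset\Rep(A)$ in which the centralizer of $\Rep(A)$ is the ribbon category $\cB^A$ of equivariant objects. A gauging exists whenever the simple objects of $\cB$ have positive dimension, since $H^4(A,\C^\times)=0$ (see \cite{ENO10} and \cite[\S 8.4]{ENO05}). The de-equivariantization of $\cD$ is an $A$-graded fusion category $\cE=\bigoplus_{a\in A}\cB_a$ with $\cB_1=\cB$, and $\cB_\sigma$ is called the \emph{twisted sector}. The $S$-matrix of $\cD$ contains an invertible block, the \emph{crossed $S$-matrix}, which pairs $\sigma$-invariant simple objects of $\cB$ with simple objects of $\cB_\sigma$. Consequently
\begin{equation}\label{eqn:count}
|\Irr(\cB)^\sigma|=|\Irr(\cB_\sigma)|.
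\end{equation}

Equation \eqref{eqn:count} generalizes the fact that a finite group has as many $\sigma$-invariant irreducible characters as $\sigma$-twisted conjugacy classes. It counts the twisted modules of a vertex operator algebra \cite{DLM00} and the symmetry defects of a topological phase \cite{BBCW19}. Crossed $S$-matrices are also the categorical form of Shintani descent and of Lusztig's non-abelian Fourier transform \cite{Des17}.

In general there is no natural bijection behind \eqref{eqn:count}. For a finite group $\Gamma$ of order prime to $m$, however, Glauberman \cite{Gla68} found a canonical bijection $\Irr(\Gamma)^\sigma\cong\Irr(\Gamma^\sigma)$. This is the ``base change'' with which Cotner \cite{Cot26a} has recently proved the Mackey formula in Deligne--Lusztig theory. The closest results for modular categories that we know of describe the twisted sector in the following cases:
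\begin{enumerate}
\item $\cB$ is the Drinfeld double of a finite group of order prime to $m$, by Glauberman's theorem,
\item $\cB$ is a tensor power whose factors are permuted by $\sigma$ \cite{BHS98}, \cite{BDM02},
\item $\cB$ comes from an affine Lie algebra and $\sigma$ from a diagram automorphism \cite{FSS96}.
\end{enumerate}
In each case the answer is supplied by an explicit model: a fixed-point subgroup, a single tensor factor, or an orbit Lie algebra. An abstract modular category offers no such model, and its invariant simple objects need not span a tensor subcategory. Our main result is that Glauberman's theorem holds all the same.

To state it, choose for each $X\in\Irr(\cB)^\sigma$ an equivariant object $Z_X\in\cB^A$ with underlying object $X$, taking $Z_\one=\one$. The classes $[Z_X]$ form a basis of the \emph{twisted fusion ring}
\[
K_\sigma(\cB)=(K_0(\cB^A)\otimes\C)\big/\big([\chi]-\chi(\sigma):\chi\in\Irr(A)\big),
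\]
whose structure constants are the traces of $\sigma$ on the multiplicity spaces of $\cB$. For $M\in\Irr(\cB_\sigma)$ we write $S_{Z_X,M}$ and $\theta_M^m$ for the $S$-matrix entry and the $m$th power of the twist, both computed on any simple object of $\cD$ lying over $M$.

\begin{theorem}\label{theorem:main}
Suppose that $m$ is prime to $\dim\cB$. There are a canonical bijection
\[
\Irr(\cB)^\sigma\xrightarrow{\ \cong\ }\Irr(\cB_\sigma),\qquad X\mapsto M_X,
\]
and roots of unity $\epsilon_X$, with $\epsilon_\one=1$, having the following properties.
\begin{enumerate}
\item The matrix $S^\natural_{X,Y}=\epsilon_X^{-1}S_{Z_X,M_Y}/d(M_\one)$ is symmetric and proportional to a unitary matrix. The matrices $S^\natural$ and $\diag(\theta_X)$ define a projective representation of $\SL_2(\Z)$.
\item The structure constants of $K_\sigma(\cB)$ in the basis $\epsilon_X[Z_X]$ are rational integers. They are given by the Verlinde formula
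\[
n_{X,Y}^{Z}=\frac1{D^\natural}\sum_{W}\frac{S^\natural_{X,W}S^\natural_{Y,W}\ol{S^\natural_{Z,W}}}{S^\natural_{\one,W}},
\qquad\text{where}\qquad
D^\natural=\sum_W(S^\natural_{\one,W})^2=\frac{\dim\cB}{d(M_\one)^2}.
\]
\item We have $\theta_{M_X}^m=\theta_X^m\,\theta_{M_\one}^m$.
\item If $m$ is a power of a prime $\ell$, then $[X\otimes M_\one]\equiv\pm[M_X]\pmod\ell$ in $K_0(\cB_\sigma)$.
\end{enumerate}
\end{theorem}

Thus the twisted sector has a distinguished object $M_\one$, and tensoring with it takes the place of restriction to the fixed-point subgroup. Part (4) is the analogue of the usual description of the Glauberman correspondent as the unique constituent of the restriction whose multiplicity is prime to $\ell$. The last equality in (2) is the analogue of Lagrange's theorem. As a first application we obtain a version of Burnside's theorem on class-preserving automorphisms.

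\begin{corollary}\label{cor:burnside}
Let $\cB$ be a modular category whose Frobenius--Perron dimension is an integer $D$. A braided autoequivalence of $\cB$ which has order prime to $D$ and fixes every simple object up to isomorphism is trivial.
\end{corollary}

Here is the idea of the proof. By the congruence subgroup theorem, $\SL_2(\widehat\Z)$ acts on $K_0(\cD)\otimes\C$, so the $S$-matrix factors into an $m$-primary part and a prime-to-$m$ part. The prime-to-$m$ part gives $S^\natural$. The $m$-primary part acts by a scalar on the untwisted theory, and this allows us to recognize its entries on the twisted sector as generalized Frobenius--Schur indicators of $\cE$ (Lemma~\ref{lemma:integrality}). They are therefore algebraic integers. A unitary matrix of cyclotomic integers is monomial, and its underlying permutation is our bijection (Lemma~\ref{lemma:monomial}).

Theorem~\ref{theorem:main} suggests that $S^\natural$ belongs to a category. We construct one when $m=\ell$ is an odd prime and the action has \emph{good reduction}, meaning that it is defined over the Witt vectors $\cO$ of $\ol\F_\ell$ and that the dimension is a unit there (see Section~\ref{section:tate}). No braiding is needed for the construction.

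\begin{theorem}\label{thm:category}
Let $\cC$ be a spherical fusion category with an action of $A=\langle\sigma\rangle$ of odd prime order, and suppose that the action has good reduction. There is a fusion category $\cC^\natural$ over $\C$, with an invertible object $\Pi$ of order $2$, whose simple objects are $X^\natural$ and $\Pi\otimes X^\natural$ for $X\in\Irr(\cC)^\sigma$, and there is an isomorphism of rings
\[
(K_0(\cC^\natural)\otimes\C)/([\Pi]+1)\cong K_\sigma(\cC)
\]
sending $[X^\natural]$ to a root of unity times $[Z_X]$. If $\cC=\cB$ is as in Theorem~\ref{theorem:main}, then $\cB^\natural$ is a ribbon category whose M\"uger center is the copy of $\sVec$ generated by $\Pi$, and the $X^\natural$ can be chosen so that their $S$-matrix is $S^\natural$.
\end{theorem}

For Hopf algebras the object $\Pi$ can be dispensed with.

\begin{theorem}\label{thm:hopf}
Let $H$ be a semisimple Hopf algebra over $\C$, and let $\sigma$ be an automorphism of $H$ of odd prime order $\ell\nmid\dim H$ which preserves a Hopf $\cO$-order of $H$. There are a semisimple Hopf algebra $H^\natural$ of dimension $\tr(\sigma\mid H)$ and a bijection $\Irr(H)^\sigma\to\Irr(H^\natural)$, $V\mapsto V^\natural$, such that $\dim V^\natural=|\tr(\sigma\mid V)|$. The construction commutes with duality, and $\C[\Gamma]^\natural=\C[\Gamma^\sigma]$.
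\end{theorem}

These two theorems are proved by taking Tate cohomology and lifting the result to characteristic $0$. That Tate cohomology realizes the classical correspondence is due to Alperin \cite{Alp76} and Dade; see \cite{Cot26b} for a recent account. We borrow the use of Tate quotients of tensor categories from Treumann--Venkatesh \cite{TV16}, and the semisimplifications of Etingof--Ostrik \cite{EO22} are closely related.

There are two things that we do not prove. First, we do not know that good reduction is automatic at primes not dividing the dimension; compare the question raised in \cite{EG11}. Theorem~\ref{theorem:main} and Corollary~\ref{cor:burnside} make no such assumption. Second, all the categories in this paper are semisimple, and for finite reductive groups we only recover the base change map of \cite{Cot26a}. We have not been able to show that this map is induced by Morita equivalences of blocks; the nearest result in that direction is Eteve's local constancy theorem \cite{Ete26}.

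\subsection{Notation}

We write $K(\cC)=K_0(\cC)\otimes\C$, with the Hermitian form for which the simple objects are orthonormal. A vector or matrix is \emph{integral} if its coordinates in this basis are algebraic integers. Dimensions are denoted $d(X)$ and twists $\theta_X$, and $N_Z$ is the operator of multiplication by $[Z]$. Our convention for the $S$-matrix is $S_{Y,Z}=\tr(c_{Z,Y^*}c_{Y^*,Z})$, so that
\begin{equation}\label{eqn:verlinde}
SN_ZS^{-1}=\diag\big(S_{Y,Z}/d(Y)\big)_Y .
\end{equation}
An integer is \emph{prime to} an algebraic integer if it is prime to its norm. We put $s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\section{Preliminaries on modular categories and twisted sectors}

Let $\cM$ be a modular category. Suitable scalar multiples of $S$ and $T=\diag(\theta_X)$ are the images of $s$ and $t$ under a unitary representation $\rho_\cM$ of $\SL_2(\Z)$ on $K(\cM)$, which is unique up to a character of finite order. We will use the following known results.

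\begin{enumerate}
\item[(A)] (\cite{NS10}, \cite[Theorem II]{DLN15}.) The representation $\rho_\cM$ factors through $\SL_2(\Z/n)$ for some $n$, and its matrix entries lie in $\Q(\zeta_n)$. If $ab\equiv1\pmod n$ and $\gamma_a$ is the automorphism $\zeta_n\mapsto\zeta_n^a$, then $\gamma_a(\rho_\cM(s))=\rho_\cM(t^ast^bst^a)$.
\item[(B)] (\cite[Theorem 3.9]{BNRW16}.) The primes dividing the order of $T$ are the primes dividing the norm of $\dim\cM$.
\item[(C)] (\cite[\S\S 2 and 5]{NS10}.) Let $\cC$ be a spherical fusion category with Drinfeld center $\cZ(\cC)$. For $V\in\cC$, put
\[
I(V)=\sum_{Z\in\Irr(\cZ(\cC))}\dim\Hom_\cC(Z,V)\,[Z].
\]
Then $\rho_{\cZ(\cC)}(g)I(V)$ is integral for every $g\in\SL_2(\Z)$.
\end{enumerate}

Statement (C) is a reformulation of the $\SL_2(\Z)$-equivariance of generalized Frobenius--Schur indicators. The coordinates of $I(V)$ are the indicators $\nu^Z_{1,0}(V)$, and equivariance says that those of $\rho_{\cZ(\cC)}(g)I(V)$ are, up to a root of unity, indicators $\nu^Z_{a,b}(V)$. Ng and Schauenburg show that all of these are algebraic integers; for $a>0$ they are traces of operators of finite order on $\Hom_\cC(Z,V^{\otimes a})$.

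By (A) we may regard $\rho_\cM$ as a continuous representation of $\SL_2(\widehat\Z)=\Sigma_m\times\Sigma'$, where
\[
\Sigma_m=\prod_{p\mid m}\SL_2(\Z_p),\qquad\Sigma'=\prod_{p\nmid m}\SL_2(\Z_p).
\]
We write $g=g_mg'$ for the corresponding factorization of an element. Let $E_m$ be the field generated by the roots of unity of order dividing a power of $m$, and let $E'$ be the field generated by those of order prime to $m$. Note that $E_m\cap E'=\Q$.

\begin{lemma}\label{lemma:galois}
Let $\cM$ be a modular category.
\begin{enumerate}
\item The entries of $\rho_\cM(g)$ lie in $E_m$ if $g\in\Sigma_m$, and in $E'$ if $g\in\Sigma'$.
\item If $T$ has order prime to $m$ on an $\SL_2(\Z)$-stable subspace of $K(\cM)$, then $\Sigma_m$ acts on this subspace by scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_a=\diag(a,1)$. Modulo $n$ we have $t^ast^bst^a=\left(\begin{smallmatrix}0&-a\\b&0\end{smallmatrix}\right)=\delta_as\delta_a^{-1}$ and $t^a=\delta_at\delta_a^{-1}$. Hence (A) gives
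\[
\gamma_a(\rho_\cM(g))=\rho_\cM(\delta_ag\delta_a^{-1})
\]
for $g=s,t$, and so for all $g\in\SL_2(\widehat\Z)$ and $a\in\widehat\Z^\times$. The automorphism $\gamma_a$ fixes $E_m$ exactly when $a$ has component $1$ at every prime dividing $m$, and then $\delta_a$ commutes with $\Sigma_m$. The same reasoning applies to $E'$ and $\Sigma'$, which proves (1).

For (2), we have $t_m=t^u$, where $u\in\widehat\Z$ has component $1$ at the primes dividing $m$ and $0$ elsewhere. Thus $t_m$ acts on the subspace by a scalar. The group $\Sigma_m$ is topologically generated by $t_m$ and $s_mt_ms_m^{-1}$, so it acts by scalars as well.
\end{proof}

We now return to the gauging $\cD$, and write $\rho=\rho_\cD$ and $\widehat A=\Irr(A)$. The following facts on de-equivariantization can be found in \cite[\S 4]{DGNO10}. The category $\cE$ is spherical, $\cD=\cE^A$, and the forgetful functor $F\colon\cD\to\cE$ preserves dimensions and satisfies
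\begin{equation}\label{eqn:clifford}
\Hom_\cE(F(Z),F(Z'))=\bigoplus_{\chi\in\widehat A}\Hom_\cD(Z\chi,Z'),
\end{equation}
where $Z\chi=Z\otimes\chi$. Each simple object $Z$ of $\cD$ has a \emph{degree} $\deg Z\in A$, defined by the condition that the double braiding of $Z$ with $\chi$ is $\chi(\deg Z)$. This is a faithful grading of $\cD$, and $F(Z)$ lies in $\cB_{\deg Z}$. In degree $1$ the functor $F$ is the ribbon functor $\cB^A\to\cB$. From the definition of the degree we get
\begin{equation}\label{eqn:degree}
\theta_{Z\chi}=\chi(\deg Z)\,\theta_Z,\qquad S_{Y,Z\chi}=\chi(\deg Y)^{-1}S_{Y,Z}.
\end{equation}
Finally, \cite[Corollary 3.30]{DMNO13} gives a braided equivalence
\begin{equation}\label{eqn:center}
\cZ(\cE)\simeq\cD\boxtimes\cB^{\mathrm{rev}}
\end{equation}
under which the forgetful functor to $\cE$ is $Z\boxtimes Y\mapsto F(Z)\otimes Y$. It preserves dimensions, so it is an equivalence of modular categories.

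For $\chi\in\widehat A$, let $Q_\chi$ be the operator $[Z]\mapsto\chi(\deg Z)[Z]$ on $K(\cD)$. The operators $Q_\chi$ and $N_\chi$ all commute. For $a,b\in A$, let $V(a,b)$ be the subspace on which $Q_\chi=\chi(a)$ and $N_\chi=\chi(b)$ for all $\chi$.

\begin{lemma}\label{lemma:sectors}
The group $\Sigma'$ preserves each $V(a,b)$, and $\SL_2(\widehat\Z)$ preserves $V(1,1)$. Both $\rho(s)$ and $\rho(s_m)$ map $V(\sigma,1)$ isomorphically onto $V(1,\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:degree} and the symmetry of $S$, we have
\[
TQ_\chi T^{-1}=Q_\chi,\qquad TN_\chi T^{-1}=Q_\chi N_\chi,\qquad SQ_\chi S^{-1}=N_\chi,\qquad SN_\chi S^{-1}=Q_\chi^{-1}.
\]
In other words, $\SL_2(\Z)$ permutes the operators $Q_\psi N_\chi$ through its standard action on pairs $(\psi,\chi)\in\widehat A^2$. This action factors through $\SL_2(\Z/m)$. By continuity, $\Sigma'$ commutes with all these operators, and $s_m$ permutes them in the same way as $s$. The lemma follows.
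\end{proof}

For $M\in\Irr(\cB_\sigma)$ and $X\in\Irr(\cB)^\sigma$, define
\[
e_M=\sum_{Z\in\Irr(\cD)}\dim\Hom_\cE(F(Z),M)\,[Z],\qquad f_X=\sum_{\chi\in\widehat A}\chi(\sigma)^{-1}[Z_X\chi].
\]

\begin{lemma}\label{lemma:bases}
The $e_M$ form an orthogonal basis of $V(\sigma,1)$, the $f_X$ form an orthogonal basis of $V(1,\sigma)$, and all of these vectors have squared norm $m$. The map $[Z_X]\mapsto f_X$ is an isomorphism of $K(\cB^A)$-modules $K_\sigma(\cB)\to V(1,\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:clifford}, two simple objects of $\cD$ have images under $F$ with a common summand if and only if they lie in the same $\widehat A$-orbit, and $F(Z)$ is simple if and only if the orbit of $Z$ is free. In degree $\sigma$ every orbit is free, since its members have distinct twists by \eqref{eqn:degree}. Thus the $e_M$ are the orbit sums in degree $\sigma$, and each has $m$ terms.

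In degree $1$, an orbit contributes a line to $V(1,\sigma)$ if it is free, and contributes nothing otherwise, since $\sigma$ generates $A$. The free orbits correspond to the simple objects of $\cB$ which admit an equivariant structure. These are the $\sigma$-invariant ones, because $H^2(A,\C^\times)=0$. For the last claim, note that $f_X=[Z_X]f_\one$ and that $f_\one/m$ is the idempotent of $K(\cB^A)$ which cuts out $K_\sigma(\cB)$.
\end{proof}

\section{Integrality}

In this section we assume that $m$ is prime to $\dim\cB$. By (B), the twists of $\cB$ then have order prime to $m$.

\begin{lemma}\label{lemma:integrality}
Let $g\in\SL_2(\widehat\Z)$.
\begin{enumerate}
\item If $g\in\Sigma_m$, then $\rho(g)e_M$ is integral for every $M\in\Irr(\cB_\sigma)$.
\item The matrix $\rho(g)N_Z\rho(g)^{-1}$ is integral for every $Z\in\Irr(\cD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A), statement (C) holds for all $g\in\SL_2(\widehat\Z)$. Apply it to $M\in\cE$. By \eqref{eqn:center}, it says that $(\rho(g)\otimes\rho_{\cB^{\mathrm{rev}}}(g))I(M)$ is integral, and we have
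\[
I(M)=e_M\otimes[\one]+\sum_{Y\neq\one}v_Y\otimes[Y]
\]
for certain $v_Y\in K(\cD)$. If $g\in\Sigma_m$, then $\rho_{\cB^{\mathrm{rev}}}(g)$ is a scalar by Lemma~\ref{lemma:galois}(2), and this scalar is a root of unity. Taking the coefficient of $[\one]$ proves (1).

For (2), apply (C) to $Z\in\cD$, using $\cZ(\cD)\simeq\cD\boxtimes\cD^{\mathrm{rev}}$. Identify $[Z']\otimes[Z'']$ with the elementary matrix in position $(Z',Z'')$. The modular data of $\cD^{\mathrm{rev}}$ are the complex conjugates of those of $\cD$, so we may take $\rho_{\cZ(\cD)}$ to be conjugation by the unitary representation $\rho$. The vector $I(Z)$ becomes $N_ZC$, where $C$ is the permutation matrix of $Y\mapsto Y^*$. Since $C$ is proportional to $\rho(s^2)$, it commutes with $\rho(g)$, and (2) follows.
\end{proof}

\begin{lemma}\label{lemma:monomial}
There are a bijection $X\mapsto M_X$ from $\Irr(\cB)^\sigma$ to $\Irr(\cB_\sigma)$ and roots of unity $\eta,\epsilon_X\in E_m$, with $\epsilon_\one=1$, such that
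\[
\rho(s_m)e_{M_X}=\eta\,\epsilon_Xf_X .
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:sectors} and \ref{lemma:bases} we may write $\rho(s_m)e_M=\sum_Xc_Xf_X$, and $\sum_X|c_X|^2=1$ because $\rho$ is unitary. The number $c_X$ is the coefficient of $[Z_X]$ in $\rho(s_m)e_M$, so it is an algebraic integer in $E_m$ by Lemmas~\ref{lemma:galois}(1) and \ref{lemma:integrality}(1). Since $E_m$ is abelian over $\Q$, the equation $\sum_X|c_X|^2=1$ is preserved by Galois conjugation. Hence every conjugate of $c_X$ has absolute value at most $1$, and by Kronecker's theorem $c_X$ is zero or a root of unity. It follows that exactly one $c_X$ is nonzero. As $\rho(s_m)\colon V(\sigma,1)\to V(1,\sigma)$ is invertible, the resulting map $M\mapsto X$ is bijective.
\end{proof}

The bijection does not depend on the normalization of $\rho$ or on the choice of the $Z_X$. From now on we define $S^\natural$ as in Theorem~\ref{theorem:main}, and we put $b_X=\epsilon_X[Z_X]\in K_\sigma(\cB)$. We identify $K_\sigma(\cB)$ with $V(1,\sigma)$ by Lemma~\ref{lemma:bases}, so that $\rho(s_m)e_{M_X}=\eta b_X$.

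\begin{lemma}\label{lemma:s-natural}
For $g\in\Sigma'$, the matrix of $\rho(g)$ on the basis $(e_{M_X})$ equals its matrix on the basis $(b_X)$. For $g=s'$ this matrix is proportional to $S^\natural$. Moreover, $S^\natural$ is symmetric, its entries lie in $E'$, and
\[
S^\natural\,\ol{S^\natural}=D^\natural\cdot1,\qquad\text{where}\qquad D^\natural=\sum_Y(S^\natural_{\one,Y})^2=\frac{\dim\cB}{d(M_\one)^2}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\Sigma'$ commutes with $s_m$. Let $R$ be the matrix obtained for $g=s'$, and write $\rho(s)=\kappa S$. On the one hand, \eqref{eqn:degree} gives $\rho(s)e_{M_Y}=\kappa m\sum_XS_{Z_X,M_Y}f_X$. On the other hand,
\[
\rho(s)e_{M_Y}=\rho(s_m)\rho(s')e_{M_Y}=\eta\sum_XR_{X,Y}\,\epsilon_Xf_X .
\]
Thus $S^\natural$ is proportional to $R$. Since $S^\natural_{\one,\one}=1$, we have $S^\natural=R/R_{\one,\one}$, which has entries in $E'$ by Lemma~\ref{lemma:galois}(1).

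The anti-automorphism $g\mapsto\delta_{-1}g^{-1}\delta_{-1}$ of $\SL_2(\widehat\Z)$ fixes $s$ and $t$. As $\rho(s)$ and $\rho(t)$ are symmetric, it corresponds under $\rho$ to transposition. It also fixes $s'$, so $\rho(s')$ is symmetric. The $e_M$ are real orthogonal vectors of equal length, so $R$ is symmetric and unitary. To compute $D^\natural$, note that $S^\natural_{\one,Y}=d(M_Y)/d(M_\one)$ is real, and that $\sum_Md(M)^2=\dim\cB$ because the components of a faithful grading have equal dimension.
\end{proof}

Let $N^\natural_X$ be the matrix of multiplication by $b_X$ on the basis $(b_Y)$. Define diagonal matrices, indexed by $Y\in\Irr(\cB)^\sigma$, by
\[
L_X=\diag\big(S^\cB_{Y,X}/d(Y)\big),\qquad L^\natural_X=\diag\big(S^\natural_{Y,X}/S^\natural_{Y,\one}\big),
\]
where $S^\cB$ is the $S$-matrix of $\cB$.

\begin{lemma}\label{lemma:verlinde}
The matrix $N^\natural_X$ has entries in $\Z$, and $S^\natural N^\natural_X(S^\natural)^{-1}=L^\natural_X$. The entries of $S^\natural$ are algebraic integers, and $S^\natural$ is invertible modulo every prime ideal dividing $m$.
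\end{lemma}

\begin{proof}
Let $Z'$ be a simple object of $\cD$ over $M_Y$. The map $[Z]\mapsto\ol{S_{Z',Z}}/d(Z')$ is a character of $K(\cD)$, and it sends $[\chi]$ to $\chi(\sigma)$ by \eqref{eqn:degree}. It therefore induces the character
\[
b_X\mapsto\ol{S^\natural_{Y,X}}/S^\natural_{Y,\one}
\]
of $K_\sigma(\cB)$. This says that $\ol{S^\natural}N^\natural_X=\ol{L^\natural_X}\,\ol{S^\natural}$, so the entries of $N^\natural_X$ lie in $E'$ by Lemma~\ref{lemma:s-natural}. But the structure constants for the basis $([Z_X])$ lie in $\Z[\zeta_m]$ and the $\epsilon_X$ are roots of unity in $E_m$, so these entries are also algebraic integers in $E_m$. Hence they lie in $\Z$, and complex conjugation gives $S^\natural N^\natural_X=L^\natural_XS^\natural$.

The entries of $L^\natural_X$ are now eigenvalues of an integer matrix, so
\[
S^\natural_{Y,X}=\frac{S^\natural_{Y,X}}{S^\natural_{Y,\one}}\cdot\frac{S^\natural_{\one,Y}}{S^\natural_{\one,\one}}
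\]
is an algebraic integer. Finally $(S^\natural)^{-1}=\ol{S^\natural}/D^\natural$, and $D^\natural$ divides $\dim\cB$.
\end{proof}

\begin{lemma}\label{lemma:congruence}
Suppose that $m$ is a power of a prime $\ell$, and let $\fl$ be a prime ideal above $\ell$ in the ring of all algebraic integers. Then $L^\natural_X\equiv\epsilon_XL_X\pmod\fl$.
\end{lemma}

\begin{proof}
The matrix $B=\rho(s')N_{Z_X}\rho(s')^{-1}$ is integral by Lemma~\ref{lemma:integrality}(2). It preserves $V(1,1)$ and $V(1,\sigma)$, since each of its three factors does. Fix $Y\in\Irr(\cB)^\sigma$, and put $h_Y=\sum_\chi[Z_Y\chi]\in V(1,1)$.

The twists of the objects of degree $1$ are twists of objects of $\cB$. By Lemma~\ref{lemma:galois}(2), the operator $\rho(s')$ is therefore proportional to $S$ on $V(1,1)$, and \eqref{eqn:verlinde} gives
\[
Bh_Y=\frac{S^\cB_{Y,X}}{d(Y)}\,h_Y .
\]
On $V(1,\sigma)$, in the basis $(b_Y)$, the operator $N_{Z_X}$ has matrix $\epsilon_X^{-1}N^\natural_X$. Lemmas~\ref{lemma:s-natural} and \ref{lemma:verlinde} give
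\[
Bf_Y=\epsilon_X^{-1}\frac{S^\natural_{Y,X}}{S^\natural_{Y,\one}}\,f_Y .
\]
Since $\chi(\sigma)\equiv1\pmod\fl$ for every $\chi$, we have $f_Y\equiv h_Y$, and hence $Bf_Y\equiv Bh_Y$. Comparing the coefficients of $[Z_Y]$ proves the lemma.
\end{proof}

\begin{remark}
Let $\cD$ be the Drinfeld double of $\Gamma\rtimes A$, with $|\Gamma|$ prime to $m$. Then $K(\cD)$ is the space of class functions on commuting pairs in $\Gamma\rtimes A$. The element $s_m$ interchanges (up to an inversion) the $m$-primary parts of the two members of a pair, and leaves their prime-to-$m$ parts alone. One finds that $M_\one$ is the trivial line bundle on the conjugacy class of $\sigma$. For $\psi\in\Irr(\Gamma)^\sigma$, Lemma~\ref{lemma:monomial} says that an extension of $\psi$ to $\Gamma\rtimes A$ agrees on $\Gamma^\sigma\sigma$ with an irreducible character of $\Gamma^\sigma$, up to a root of unity. This is the identity which defines the Glauberman correspondence. For $\Gamma=G(\F_{q^\ell})$ it gives the bijection underlying the base change map of \cite{Cot26a}.
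\end{remark}

\section{Tate cohomology}\label{section:tate}

In this section $m=\ell$ is an odd prime and $k=\ol\F_\ell$. We identify $\C$ with an algebraic closure of the fraction field of $\cO=W(k)$, which singles out a prime ideal $\fl$ as in Lemma~\ref{lemma:congruence}.

An action of $A$ on a spherical fusion category $\cC$ has \emph{good reduction} if $\dim\cC\in\cO^\times$ and the action is obtained by extension of scalars from an action, by pivotal autoequivalences, on a spherical fusion category $\cC_\cO$ over $\cO$. By the latter we mean a rigid $\cO$-linear category with a spherical structure in which every object is a direct sum of objects $X$, indexed by $\Irr(\cC)$, with $\End(X)=\cO$ and no nonzero maps between distinct ones. The reduction of $\cC_\cO$ is a fusion category over $k$, so every $d(X)$ is a unit. We write $N_{X,Y}^Z$ for the multiplicity of $Z$ in $X\otimes Y$.

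\begin{lemma}\label{lemma:grading}
Suppose that the action has good reduction. Let $c$ be a function from $\Irr(\cC)^\sigma$ to an abelian group in which every element has $\ell$-power order. If $c(X)c(Y)=c(Z)$ whenever $\ell\nmid N_{X,Y}^Z$, then $c=1$.
\end{lemma}

\begin{proof}
We compute in $k$, and all sums run over $\sigma$-invariant simple objects. The other simple objects fall into orbits of size $\ell$, so
\[
\dim\cC=\sum_Xd(X)^2,\qquad d(Y)d(X)=\sum_ZN_{Y,X}^Zd(Z).
\]
Let $P$ be the finite $\ell$-group generated by the values of $c$, and for $g\in P$ let $D_g=\sum_{c(X)=g}d(X)^2$. The hypothesis and the identity $N_{Y,X}^Z=N_{Y^*,Z}^X$ give
\[
d(Y)D_g=\sum_{c(X)=g}\ \sum_Zd(X)N_{Y,X}^Zd(Z)=\sum_{c(Z)=c(Y)g}\ \sum_Xd(Z)N_{Y^*,Z}^Xd(X)=d(Y)D_{c(Y)g}.
\]
Thus $D_g$ is independent of $g$, and $\dim\cC=|P|D_1$. Since $\dim\cC\neq0$ in $k$, the group $P$ is trivial.
\end{proof}

\begin{lemma}\label{lemma:equivariant}
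If the action has good reduction, then every $X\in\Irr(\cC)^\sigma$ admits an equivariant structure in $\cC_\cO$.
\end{lemma}

\begin{proof}
Choose an isomorphism $u_X\colon\sigma(X)\to X$. Its $\ell$-fold iterate is a scalar $c_X\in\cO^\times$, and $u_X$ can be rescaled to an equivariant structure if and only if $c_X$ is an $\ell$th power. The maps $u_X,u_Y,u_Z$ define an automorphism of $\Hom(Z,X\otimes Y)$ whose $\ell$th power is $c_Xc_Yc_Z^{-1}$. Taking determinants shows that $c_Xc_Yc_Z^{-1}$ is an $\ell$th power whenever $\ell\nmid N_{X,Y}^Z$. Now apply Lemma~\ref{lemma:grading} with values in $\cO^\times/(\cO^\times)^\ell$.
\end{proof}

The \emph{Tate category} $\cT(\cC_\cO)$ has as objects the $A$-equivariant objects of $\cC_\cO$, and as morphisms the groups $\widehat H^0(A,\Hom_{\cC_\cO}(-,-))$. Norms form a tensor ideal, so this is a rigid $k$-linear tensor category. It inherits the spherical structure of $\cC_\cO$, and also its braiding if there is an invariant one.

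\begin{lemma}\label{lemma:lattices}
The Tate category of $\cO[A]$-lattices is equivalent to $\sVec_k$ as a symmetric tensor category, with the augmentation ideal $\Pi$ as odd line. If a lattice $L$ corresponds to $k^{a|b}$, then $\tr(\sigma\mid L)=a-b$.
\end{lemma}

\begin{proof}
We recall the classical argument. A lattice $L$ is an extension of $L/L^A$, which is free over the discrete valuation ring $\cO[\zeta_\ell]\cong\Pi$, by the trivial lattice $L^A$. Since $\operatorname{Ext}^1_{\cO[A]}(\Pi,\cO)=k$, the extension is given by a matrix over $k$. Diagonalizing it yields
\[
L\cong\cO^a\oplus\Pi^b\oplus\cO[A]^c,
\]
and so $\tr(\sigma\mid L)=a-b$. In the Tate category $\cO[A]$ vanishes, the objects $\cO$ and $\Pi$ have endomorphism ring $k$, and there are no nonzero maps between them. By the periodicity of the cohomology of $A$ we have $\Pi\otimes\Pi\cong\cO$ there. The self-braiding of $\Pi$ equals its dimension, which is $\ell-1=-1$.
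\end{proof}

\begin{lemma}\label{lemma:tate-fusion}
Suppose that the action has good reduction, and choose the $Z_X$ over $\cO$ by Lemma~\ref{lemma:equivariant}. Then $\cT=\cT(\cC_\cO)$ is a fusion category over $k$ of nonzero dimension, with simple objects $Z_X$ and $\Pi\otimes Z_X$ for $X\in\Irr(\cC)^\sigma$. Moreover, $K(\cT)/([\Pi]+1)\cong K_\sigma(\cC)$ by an isomorphism preserving the classes $[Z_X]$.
\end{lemma}

\begin{proof}
An equivariant object decomposes according to the $A$-orbits on $\Irr(\cC)$. The summand belonging to a free orbit is induced, so its identity map is a norm and it vanishes in $\cT$. The summand belonging to an invariant $X$ is $L\otimes Z_X$ for an $\cO[A]$-lattice $L$. Lemma~\ref{lemma:lattices} now shows that $\cT$ is semisimple with the stated simple objects. Its dimension is $2\sum_Xd(X)^2=2\dim\cC\neq0$. The last claim is the trace formula of Lemma~\ref{lemma:lattices}, applied to the multiplicity lattices of $Z_X\otimes Z_Y$.
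\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We take the bijection and the roots of unity of Lemma~\ref{lemma:monomial}. The map $g\mapsto\rho(g')$ is a representation of $\SL_2(\Z)$ on $V(1,\sigma)$. In the basis $(b_X)$ it sends $s$ to a multiple of $S^\natural$ by Lemma~\ref{lemma:s-natural}. It sends $t$ to a multiple of $\diag(\theta_X)$, since each $\theta_X$ has order prime to $m$. Together with Lemmas~\ref{lemma:s-natural} and \ref{lemma:verlinde}, this proves (1) and (2).

For (3), write $\rho(t)=\xi T$. The vector $e_M$ is an eigenvector of $\rho(t)^m$ with eigenvalue $\xi^m\theta_M^m$. The $m$-primary and prime-to-$m$ parts of this root of unity are the eigenvalues of $\rho(t_m)^m$ and $\rho(t')^m$ on $e_M$. The diagonal matrix $\rho(t_m)^m|_{V(\sigma,1)}$ commutes with $\rho(s')$, and hence with $S^\natural$. The first row of $S^\natural$ has no zero entry, so this diagonal matrix is scalar. By Lemma~\ref{lemma:s-natural}, the eigenvalue of $\rho(t')$ on $e_{M_X}$ is its eigenvalue on $b_X$, which is a constant multiple of $\theta_X$. Thus $\theta_{M_X}^m/\theta_X^m$ does not depend on $X$.

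For (4), let $A_X$ be the matrix of $X\otimes-$ on the basis $(M_Y)$ of $K_0(\cB_\sigma)$. By Frobenius reciprocity it is also the matrix of $N_{Z_X}$ on the basis $(e_{M_Y})$. The map $S\colon V(\sigma,1)\to V(1,\sigma)$ has matrix proportional to $S^\natural$ in the bases $(e_{M_Y})$ and $(b_Y)$, so \eqref{eqn:verlinde} gives $S^\natural A_X(S^\natural)^{-1}=L_X$. By Lemmas~\ref{lemma:verlinde} and \ref{lemma:congruence},
\[
A_X=(S^\natural)^{-1}L_XS^\natural\equiv\epsilon_X^{-1}(S^\natural)^{-1}L^\natural_XS^\natural=\epsilon_X^{-1}N^\natural_X\pmod\fl .
\]
Every root of unity in $E_m$ is congruent to $\pm1$ modulo $\fl$. Since $A_X$ and $N^\natural_X$ are integer matrices, we get $A_X\equiv\pm N^\natural_X\pmod\ell$. The column indexed by $\one$ gives (4), because $b_Xb_\one=b_X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:burnside}]
Let $\sigma$ be such an autoequivalence, and let $A$ be the group it generates. The group of invertible objects of $\cB$ has order dividing $D$, so its cohomology as an $A$-module vanishes in positive degrees. Also $H^4(A,\C^\times)=0$. Hence the obstructions of \cite{ENO10} vanish, and we obtain an action of $A$ and a gauging $\cD$. We give $\cB$ and $\cD$ the spherical structures for which dimensions are Frobenius--Perron dimensions; the squared dimensions of simple objects are then integers \cite[Propositions 8.23, 8.24 and 8.27]{ENO05}.

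By the symmetry of $S^\natural$ we have
\[
d(M_Y)/d(Y)=\epsilon_Y^{-1}S_{Z_Y,M_\one}/d(Y),
\]
which is an algebraic integer by \eqref{eqn:verlinde}. Its square is a positive rational number, so $d(M_Y)\geq d(Y)$. Every simple object $Y$ is invariant, and $\sum_Yd(M_Y)^2=D=\sum_Yd(Y)^2$, so equality holds for all $Y$. In particular $M_\one$ is invertible, and $\cB_\sigma\simeq\cB$ as a $\cB$-module category. The class of $\cB_\sigma$ corresponds to $\sigma$ under the isomorphism of \cite{ENO10} between the Picard group of $\cB$ and its group of braided autoequivalences. Thus $\sigma$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:category}]
By \cite[Theorem 9.3 and Corollary 9.4]{ENO05}, a fusion category over $k$ of nonzero dimension lifts uniquely to $\cO$, as do its braidings and the tensor functors between such categories. Uniqueness, applied to the identity and double dual functors, shows that pivotal structures lift as well. Let $\cC^\natural$ be the extension of scalars to $\C$ of the lift of the category $\cT$ of Lemma~\ref{lemma:tate-fusion}. That lemma proves the first assertion.

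Now suppose that $\cC=\cB$, and take the $Z_X$ to be defined over $\cO$. The structure constants of $K_\sigma(\cB)$ are then integers both for the basis $([Z_X])$ and for the basis $(b_X)$. The former are congruent to $N_{X,Y}^Z$ modulo $\ell$. Hence $\epsilon_X\epsilon_Y\epsilon_Z^{-1}=\pm1$ whenever $\ell\nmid N_{X,Y}^Z$. As $\epsilon_X^2$ has $\ell$-power order, Lemma~\ref{lemma:grading} shows that $\epsilon_X=\pm1$. Let $X^\natural$ be the lift of $Z_X$ if $\epsilon_X=1$, and the lift of $\Pi\otimes Z_X$ otherwise, so that $[X^\natural]$ corresponds to $b_X$.

For each $Y$, the normalized Hopf link $\phi_Y([V])=S_{Y^\natural,V}/d(Y^\natural)$ is a ring homomorphism $K_0(\cB^\natural)\to\cO$. Its reduction modulo $\ell$ can be computed in $\cT$, and therefore in $\cB$. This gives
\[
\phi_Y([\Pi])\equiv-1,\qquad\phi_Y([X^\natural])\equiv\epsilon_XS^\cB_{Y,X}/d(Y)\pmod\ell .
\]
Since $[\Pi]^2=1$, we have $\phi_Y([\Pi])=-1$, so $\phi_Y$ is a character of $K_\sigma(\cB)$. By Lemma~\ref{lemma:verlinde}, the characters of $K_\sigma(\cB)$ are the maps $b_X\mapsto S^\natural_{W,X}/S^\natural_{W,\one}$, and they are pairwise distinct modulo $\fl$ because $S^\natural$ is invertible modulo $\fl$. Lemma~\ref{lemma:congruence} now shows that
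\[
\phi_Y([X^\natural])=S^\natural_{Y,X}/S^\natural_{Y,\one}.
\]
Taking $Y=\one$ gives $d(X^\natural)=S^\natural_{\one,X}$. These numbers are real, so the pivotal structure is spherical, and $S_{Y^\natural,X^\natural}=S^\natural_{Y,X}$.

The double braiding of $\Pi$ with a simple object is a sign, and it is trivial modulo $\ell$, so $\Pi$ lies in the M\"uger center. Its self-braiding is then a sign congruent to $-1$, so $\Pi$ generates $\sVec$. Finally, if $Y^\natural$ lies in the M\"uger center then $\phi_Y=\phi_\one$, which forces $Y=\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Let $H_\cO$ be a $\sigma$-stable Hopf order, and let $\mathrm T$ be the symmetric tensor functor from $\cO[A]$-lattices to $\sVec_k$ given by Lemma~\ref{lemma:lattices}. Then $\ol H=\mathrm T(H_\cO)$ is a Hopf superalgebra over $k$. We first show that its odd part vanishes.

By Larson--Radford \cite{LR88}, the antipode of $H$ is an involution, and so is that of $\ol H$. The regular character of $H_\cO^*$ is a $\sigma$-invariant integral of $H_\cO$ with counit $\dim H\in\cO^\times$, and the same holds with $H_\cO$ and $H_\cO^*$ interchanged. Thus $\ol H$ and its dual have even integrals with nonzero counit. By Maschke's theorem, the bosonization $\ol H\rtimes k[\Z/2]$ is a semisimple and cosemisimple Hopf algebra. By \cite[Theorem 3.1]{EG98}, the antipode $\mathsf S$ of such a Hopf algebra is an involution. Let $z$ be the generator of $\Z/2$. If $x\in\ol H$ is odd, then $\mathsf S(x)=\pm z\,\mathsf S_{\ol H}(x)$, and therefore $\mathsf S^2(x)=zxz=-x$. Hence $x=0$, and $\ol H$ is an ordinary semisimple and cosemisimple Hopf algebra. Its dimension is $\tr(\sigma\mid H)$ by Lemma~\ref{lemma:lattices}.

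Maschke's theorem also shows that $H_\cO/\ell$ is semisimple. Thus $H_\cO=\prod_V\End(V_\cO)$ for lattices $V_\cO$ in the irreducible $H$-modules, and the action of $A$ on $\Rep(H)$ has good reduction. The factors which are not fixed by $\sigma$ are killed by $\mathrm T$. If $V$ is invariant, then $V_\cO$ has a compatible action of $A$ by Lemma~\ref{lemma:equivariant}, so
\[
\ol H=\prod_{V\in\Irr(H)^\sigma}\End(\mathrm T(V_\cO)).
\]
Since $\ol H$ is even, each $\mathrm T(V_\cO)$ is purely even or purely odd. Its dimension is therefore $|\tr(\sigma\mid V)|$, and this is nonzero because $\tr(\sigma\mid V)\equiv\dim V\not\equiv0\pmod\ell$.

By \cite[Theorem 2.1]{EG98}, a semisimple and cosemisimple Hopf algebra over $k$ lifts uniquely to $\cO$. Let $H^\natural$ be the extension of scalars to $\C$ of the lift of $\ol H$. Lifting preserves the matrix factors, which gives the bijection and the formula for $\dim V^\natural$. Both $\mathrm T$ and lifting commute with duality, and $\mathrm T(\cO[\Gamma])=k[\Gamma^\sigma]$ because $A$ acts freely on $\Gamma\setminus\Gamma^\sigma$.
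\end{proof}

\end{document}
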